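\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pol}{{\mathscr P}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[$L^p$-influences of bounded polynomials]
{Tensor powers and the $L^p$-influences of bounded polynomials on the
discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p\ge1$ for which the total $L^p$-influence
$$\Inf_p(f)=\sum_{i=1}^n \E|\partial_i f|^p$$
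of a function $f:\{-1,1\}^n\to[-1,1]$ of degree $d$ is $O(d)$,
uniformly in $n$. This holds for all $p>1$, as a consequence of a weak
type estimate at $p=1$. It fails by a power for $p=1$: there is an
$\alpha>0$ such that $\Inf_1(f)\ge d^{1+\alpha}$ occurs for all large $d$.
This disproves the linear bound suggested by Ba\v ckurs and Bavarian and
conjectured by Filmus, Hatami, Keller and Lifshitz.
\end{abstract}

\keywords{Discrete cube, influences, bounded polynomials, number operator,
second quantization, weighted polynomial approximation}
\subjclass[2020]{Primary: 42C10; Secondary: 41A17, 60E15, 68Q17}

\maketitle

\section{Introduction}

Bounded polynomials of low degree on the cube $\Omega_n=\{-1,1\}^n$ are
basic objects in complexity theory, where they occur for instance as
acceptance probabilities of quantum query algorithms. The dependence of
such a polynomial $f$ on its variables is measured by the total
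$L^p$-influences
$$\Inf_p(f)=\sum_{i=1}^n\E|\partial_i f|^p,\qquad
\partial_if(x)=\tfrac12\bigl(f(x)-f(x^{(i)})\bigr),$$
where $x^{(i)}$ is $x$ with the $i$-th sign reversed and $\E$ refers to the
uniform measure. This paper is about the growth of
$$I_p(d)=\sup\bigl\{\Inf_p(f):\ n\ge1,\ f:\Omega_n\to[-1,1],\
\deg f\le d\bigr\}.$$

A monomial shows that $I_p(d)\ge d$, and Parseval's identity gives equality
for $p\ge2$. If $f$ takes only the values $\pm1$, then $\Inf_p(f)$ does not
depend on $p$ and is therefore at most $d$. For general $f$ it is not even
obvious that $I_1(d)$ is finite. The question whether it is polynomially
bounded arose in the work of Aaronson and Ambainis \cite{AA} on quantum
speedups. Ba\v ckurs and Bavarian \cite{BB} proved $I_1(d)=O(d^3)$.
Filmus, Hatami, Keller and Lifshitz \cite{FHKL} obtained
$$I_p(d)\le d^{3-p}\qquad(1\le p\le2),$$
as well as $\Inf_1(f)=O(d\log d)$ for homogeneous $f$ and $\Inf_1(f)=O(d)$
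for monotone $f$. The general bound
\begin{equation}\label{eq:conj}
I_1(d)=O(d)
\end{equation}
was suggested in \cite{BB} and conjectured in \cite{FHKL}. For
$1<p<\frac43$, Eskenazis and Ivanisvili \cite{EI} lowered the exponent $3-p$
to $2-\frac1\pi\arcsin(2\sqrt{p-1}/p)$. These are the best exponents known
to us, and they exceed $1$ for every $p<2$. For recent work on the related
Bernstein--Markov inequalities see \cite{CCLZ,JLZZ,Ko}.

We show that a linear bound holds exactly when $p>1$. In one direction,
\begin{equation}\label{eq:main1}
d\le I_p(d)\le \frac{11p}{p-1}\,d\qquad(p>1).
\end{equation}
In the other direction, our main result is that the conjecture
\eqref{eq:conj} is false, even if logarithmic factors are allowed: there is
an absolute constant $\alpha>0$ such that
\begin{equation}\label{eq:main2}
I_1(d)\ge d^{1+\alpha}\qquad\hbox{for all sufficiently large } d.
\end{equation}
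Our $\alpha$ is very small, and we do not determine the exact order of
$I_1(d)$.

The approach has some resemblance to van Neerven's computation of the $L^p$-spectrum
of Ornstein--Uhlenbeck operators by second quantization \cite{Ne}. There a
one-particle object is studied through all of its tensor powers. The spectra
of the generators add, the norms multiply, and high powers can be discarded
at a geometric cost. Similar features appear on the cube. For
\eqref{eq:main1} we take $f$ itself as the one-particle vector and estimate
the number operator on the exponential vector $e^{i\xi f}$. Applying an
$L^2$-inequality to powers of a polynomial is also a device of Kosov
\cite{Ko}.

The proof of \eqref{eq:main2} rests on a difference between $L^1$ and $L^2$.
Evaluate a polynomial of degree $D$ at independent signs of mean $t$. Its
second moment is a polynomial in $t$, so by Bernstein's inequality it cannot
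be concentrated on an interval around $0$ much shorter than $1/D$. Its first
absolute moment can. Section \ref{sec4} exhibits this effect for random sums
of tensor powers. In Section \ref{sec5} it is amplified to a power of $D$ by
repeatedly applying a truncated second quantization of a Boolean
substitution. We call the resulting polynomials gates. In Section \ref{sec6}
we add up many functions whose $L^1$-influence is of order $D$, each
containing gates which switch it off when the earlier summands are large.
The influences add up, while the supremum norm grows more slowly.

\section{Preliminaries}\label{sec2}

We fix notation and record two classical estimates. The letters $c,C$ denote
positive absolute constants whose values may change from line to line.

\subsection{The number operator}
Every function $g$ on $\Omega_n$ has an expansion
$g=\sum_S\widehat g(S)x^S$, where $x^S=\prod_{i\in S}x_i$. Let $\Pol_k$ be
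the space of complex functions of degree at most $k$. The \emph{number
operator} $N=\sum_i\partial_i$ satisfies $Nx^S=|S|x^S$, and hence
\begin{equation}\label{eq:N}
\sum_{i=1}^n\E|\partial_ig|^2=\langle Ng,g\rangle
=\sum_{k\ge0}\dist(g,\Pol_k)^2,
\end{equation}
the distance being taken in $L^2$. On the $j$-fold tensor power of $\Pol_d$
the number operator has its spectrum in $[0,jd]$, and restriction to the
diagonal does not raise degrees. Thus $f^j\in\Pol_{jd}$ for $f\in\Pol_d$.

\subsection{Random polynomials}
For $t\in[-1,1]$ let $\P_t$ be the measure on $\Omega_n$ under which the
coordinates are independent with mean $t$. We call $t$ the \emph{bias}. When
no bias is indicated, it is $0$.

A \emph{random polynomial} is a real function $s$ on $\Xi\times\Omega_n$,
where $\Xi$ is a finite probability space and $n$ is arbitrary. We write
$\|s\|_{p,t}$ for its $L^p$-norm when $\Omega_n$ carries $\P_t$. We say that
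$s$ has \emph{size at most $D$} if for every $\omega\in\Xi$ the function
$s(\omega,\cdot)$ has degree at most $D$ and the absolute values of its
coefficients have sum at most $e^D$. In that case $|s|\le e^D$. Size is
subadditive under multiplication.

For $A\ge0$ put
$$\Delta_t(s,A)=\min\bigl\{\|s-g\|_{1,t}:\ \|g\|_{2,t}\le A\bigr\},$$
where $g$ ranges over all real functions on $\Xi\times\Omega_n$. This is
nonincreasing in $A$, and $\Delta_t(s,0)=\|s\|_{1,t}$. If $u$ and $s$ have
disjoint variables and independent randomness, then
\begin{equation}\label{eq:product}
\Delta_t(us,A'A)\le\Delta_t(u,A')\,\|s\|_{1,t}+A'\Delta_t(s,A).
\end{equation}
To see this, take minimizers $g'$ for $u$ and $g$ for $s$, and write
$us-g'g=(u-g')s+g'(s-g)$.

\subsection{Approximation and concentration}
For a symmetric probability measure $\nu$ on $\R$ we write
$\widehat\nu(y)=\int e^{i\xi y}\,d\nu(\xi)$. The first lemma belongs to the
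theory of polynomial approximation with weight $e^{-|y|}$; cf.\ \cite{FGR}.

\begin{lemma}\label{lem:approx}
Let $\nu$ be a symmetric probability measure on $[-b,b]$ and let
$\varrho=\tanh(\pi b/2)$. For every integer $w\ge1$ there is a real
polynomial $P$ of degree at most $w$ such that
$$|P(y)-\widehat\nu(y)|\le\frac{\varrho^w}{1-\varrho}\,e^{|y|/2}
\qquad(y\in\R)$$
and the absolute values of the coefficients of $t\mapsto P(wt)$ have sum at
most $e^{2w}$.
\end{lemma}

\begin{proof}
For $|z|<1$ expand
$$\exp\Bigl(\frac{2iy}{\pi}\operatorname{artanh}z\Bigr)
=\sum_{j\ge0}c_j(y)z^j.$$
Then $c_j$ is a polynomial of degree at most $j$. The imaginary part of
$\operatorname{artanh}z$ lies in $(-\pi/4,\pi/4)$, so Cauchy's estimate gives
$|c_j(y)|\le e^{|y|/2}$ for real $y$. At $z=\tanh(\pi\xi/2)$ the sum equals
$e^{i\xi y}$. Hence the first assertion holds for
$$P(y)=\Re\sum_{j=0}^w c_j(y)\int\tanh^j(\pi\xi/2)\,d\nu(\xi).$$
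The Taylor coefficients of $\operatorname{artanh}$ are nonnegative. The sum
of the absolute values of the coefficients of $t\mapsto c_j(wt)$ is therefore
the coefficient of $z^j$ in $\exp(\frac{2w}\pi\operatorname{artanh}z)$.
Taking $z=\frac12$ bounds it by $2^j3^{w/\pi}$, and
$2^{w+1}3^{w/\pi}\le e^{2w}$.
\end{proof}

The second lemma is a case of Esseen's concentration inequality \cite{Es}.
We include the standard proof.

\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_K$ be independent copies of a symmetric random variable $Y$
with $\P(Y=0)\ge\frac12$ and $v=\E\min\{1,Y^2\}>0$. Then
$$\P(|Y_1+\dots+Y_K|\le1)\le C(Kv)^{-1/2}.$$
\end{lemma}

\begin{proof}
The function $y\mapsto2\int_{-1}^1(1-|\xi|)\cos(\xi y)\,d\xi$ dominates the
indicator of $[-1,1]$, and
$0\le\E\cos(\xi Y)\le\exp(-\E(1-\cos\xi Y))$. So the probability is at most
$2\int_{-1}^1\exp(-K\E(1-\cos\xi Y))\,d\xi$. By Jensen's inequality for the
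probability measure $v^{-1}\min\{1,Y^2\}\,d\P$, this is at most
$$2\sup_{y\ne0}\int_{-1}^1
\exp\Bigl(-Kv\,\frac{1-\cos\xi y}{\min\{1,y^2\}}\Bigr)\,d\xi.$$
For $|y|\le1$ the integral is at most $C(Kv)^{-1/2}$, because
$1-\cos r\ge2r^2/\pi^2$ on $[-\pi,\pi]$. For $|y|>1$ periodicity bounds it by
$2\int_{-\pi}^\pi e^{-Kv(1-\cos r)}\,dr$, and the same inequality applies.
\end{proof}

\section{The influences of exponential vectors}\label{sec3}

In this section $f:\Omega_n\to[-1,1]$ has degree at most $d$, where
$1\le d\le n$. The function $e^{i\xi f}$ is the restriction to the diagonal of
the exponential vector $\sum_j(i\xi)^jf^{\otimes j}/j!$. Only the first
$O(\xi)$ terms matter. As a result its $L^2$-influence grows at most linearly
in $\xi$, whereas the Lipschitz bound would give $\xi^2d$.

\begin{lemma}\label{lem:exp}
For all $\xi>0$ we have
$\sum_{k=1}^n\E\sin^2(\xi\,\partial_kf)\le2e\,\xi d$.
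\end{lemma}

\begin{proof}
Let $g=e^{i\xi f}$, so that $|\partial_kg|=|\sin(\xi\,\partial_kf)|$. By
Taylor's formula,
$$\dist(g,\Pol_{(j-1)d})\le\min\{1,\xi^j/j!\}\le\min\{1,e\xi/j\}
\qquad(j\ge1).$$
Grouping the terms of \eqref{eq:N} in blocks of length $d$ we find
$$\langle Ng,g\rangle\le d\sum_{j\ge1}\min\{1,e\xi/j\}^2
\le d\int_0^\infty\min\{1,e\xi/r\}^2\,dr=2e\,\xi d.$$
\end{proof}

\begin{theorem}\label{thm:upper}
For all $\e>0$,
\begin{equation}\label{eq:weak}
\sum_{i=1}^n\P(|\partial_if|\ge\e)\le\frac{11d}{\e}.
\end{equation}
Consequently $\Inf_p(f)\le\frac{11p}{p-1}d$ for all $p>1$, and
$\Inf_1(f)\le11d\log(en/d)$.
\end{theorem}

\begin{proof}
If $|y|\ge\e$, the average of $\sin^2(\xi y)$ over $0\le\xi\le1/\e$ is
$$\frac12-\frac{\sin(2y/\e)}{4y/\e}\ge\frac14.$$
Averaging Lemma \ref{lem:exp} over this interval gives \eqref{eq:weak}, since
$4e<11$. As $|\partial_if|\le1$, we obtain
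$$\Inf_p(f)\le\int_0^1p\,\e^{p-1}\min\{n,11d/\e\}\,d\e\qquad(p\ge1),$$
which implies the other two assertions.
\end{proof}

This proves \eqref{eq:main1}. It also shows that an example for
\eqref{eq:main2} needs at least $\exp(cd^\alpha)$ variables, with derivatives
of many different orders of magnitude.

\section{The $L^1$-norm of random sums of tensor powers}\label{sec4}

A randomly signed sum of independent indicators with total mean $\lambda$ has
$L^1$-norm at most $\min\{\lambda,\lambda^{1/2}\}$. This is the simplest
instance of the familiar role of $L^1+L^2$ for sums of independent random
variables; cf.\ \cite{JS}. For tensor powers, $\lambda$ depends exponentially
on the bias. The two regimes can then be combined to give decay on both sides
of $t=0$.

\begin{lemma}\label{lem:kink}
For every integer $w\ge1$ there is a random polynomial $Z$ of size at most
$2w$ such that $\|Z\|_{1,0}\ge\frac14$ and
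$$\|Z\|_{2,t}\le1,\qquad\|Z\|_{1,t}\le e^{-w|t|/2}\qquad(-1\le t\le1).$$
\end{lemma}

\begin{proof}
With distinct variables $x^\pm_{k,j}$ and independent uniform signs
$\sigma_k^\pm$, put
$$U_\pm=\sum_{k=1}^{2^w}\sigma_k^\pm\prod_{j=1}^w\frac{1\pm x^\pm_{k,j}}2,
\qquad Z=U_+U_-.$$
Each $U_\pm$ has size at most $w$. Each product is the indicator of an event
of $\P_t$-probability $2^{-w}(1\pm t)^w$, so that
$$\|U_\pm\|_{1,t}\le(1\pm t)^w,\qquad\|U_\pm\|_{2,t}=(1\pm t)^{w/2}.$$
By independence $\|Z\|_{2,t}=(1-t^2)^{w/2}$. Using the $L^2$-norm for the
larger factor and the $L^1$-bound for the smaller one gives
$$\|Z\|_{1,t}\le(1+|t|)^{w/2}(1-|t|)^w\le(1-|t|)^{w/2}\le e^{-w|t|/2}.$$
Finally $\|U_\pm\|_{2,0}=1$ and $\|U_\pm\|_{4,0}^4\le4$, so
$\|U_\pm\|_{1,0}\ge\frac12$ by H\"older's inequality.
\end{proof}

The decay of $Z$ cancels the growth of the error in Lemma \ref{lem:approx}.
This lets us imitate a function of the bias whose bandwidth is a large
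multiple of the size.

\begin{proposition}\label{prop:mult}
For every $b>0$ there is a $c_b\in(0,1]$ with the following property. If
$w\ge1$ is an integer and $\nu$ is a symmetric probability measure on
$[-bw,bw]$, then there is a random polynomial $u$ of size at most $4w$ such
that
$$\|u\|_{1,0}\ge\tfrac14-c_b^{-1}e^{-c_bw},\qquad
\Delta_t\bigl(u,|\widehat\nu(t)|\bigr)\le c_b^{-1}e^{-c_bw}
\quad(-1\le t\le1).$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:approx}, applied to a dilate of $\nu$, gives a polynomial $P$
with $|P(wt)-\widehat\nu(t)|\le\gamma e^{w|t|/2}$, where
$\gamma=\varrho^w/(1-\varrho)$. Let $m$ be the arithmetic mean of $n$
variables not occurring in $Z$. Since $\|m-t\|_{2,t}\le n^{-1/2}$, for large
$n$ we have $\|P(wm)-P(wt)\|_{1,t}\le\gamma$ for all $t$. The function $P(wm)$
has size at most $2w$, whatever $n$ is. Hence $u=P(wm)Z$ has size at most
$4w$, and
$$\|u-\widehat\nu(t)Z\|_{1,t}
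\le(\gamma+\gamma e^{w|t|/2})e^{-w|t|/2}\le2\gamma.$$
Both assertions now follow from Lemma \ref{lem:kink}.
\end{proof}

\section{The second quantization of a bias amplifier}\label{sec5}

To iterate the gain in Proposition \ref{prop:mult} we need Boolean functions
which multiply a small bias by more than they cost in size. The amplification
of probabilities by repeated substitution goes back to Moore and Shannon
\cite{MS}.

\subsection{The amplifier}
Our function is a variant of the tribes function of Ben-Or and Linial
\cite{BL}. Its degree is large, but its parts of large size are small in
$L^1$.

\begin{lemma}\label{lem:amp}
There is an absolute constant $C_0\ge1$ such that for every $L\ge1$ one can
find a number $\kappa\ge1$, a $\{-1,1\}$-valued function $B$ on a cube, and a
finite decomposition $B=\sum_{r\ge0}B_r$ into real functions such that
\begin{enumerate}
\item $B_r$ has size at most $\kappa r$ and $\|B_r\|_1\le C_02^{-r}$;
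\item $\frac{d}{dt}\E_tB\,\big|_{t=0}>L\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first fix a sufficiently small $\delta>0$ and then take $n$ sufficiently
large in terms of $\delta$. Put $\kappa_0=\delta^{4/3}n$ and
$r_0=\lceil\delta^{-4/3}\rceil$.

{\em Step 1: a rare event.}
Let $\Sigma=x_1+\dots+x_n$ and let $a$ maximize
$j\mapsto e^{4\delta j}\P(\Sigma=j)$. Then $a$ is a mode of $\Sigma$ under the
bias $\tanh4\delta$, so $|a-n\tanh4\delta|\le2$ and
$3\delta n\le a\le4\delta n$. Let $y=\Sigma-a$, let $\chi$ be the indicator of
$\{y=0\}$, and let $q=\E\chi\le\frac12$. By the choice of $a$,
\begin{equation}\label{eq:mode}
\P(y=j)\le qe^{-4\delta j}\quad(j\in\Z),\qquad
q^{-1}\le(n+1)e^{4\delta a}\le e^{17\delta^2n};
\end{equation}
the second estimate uses $\E e^{4\delta\Sigma}\ge1$. For complex functions on
$\Omega_n$ define the norm
$$\|g\|_*=\min\bigl\{q^{-1/2}\|g'\|_2+q^{-1}\|g''\|_1:\ g=g'+g''\bigr\}.$$
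Then $\|\chi\|_*\le1$ and $\|g-\E g\|_*\le2\|g\|_*$.

{\em Step 2: approximation of $\chi$.}
We claim that $\chi=g_1+g_2$, where $g_1$ has size at most $\kappa_0$ and
$\|g_2\|_*\le2^{-r_0}$.

Let $\gamma>0$. Lemma \ref{lem:approx}, applied to the uniform measure on
$[-\pi/\delta,\pi/\delta]$, gives a polynomial $P$, depending only on $\delta$
and $\gamma$, with $|\chi-P(\delta y)|\le\gamma e^{\delta|y|/2}$. Note that
$\chi=e^{3\delta y}\chi$. We use \eqref{eq:mode}, with the $L^2$-norm on
$\{y\le0\}$ and the $L^1$-norm on $\{y>0\}$, to get
$$\|\chi-e^{3\delta y}P(\delta y)\|_*\le
\gamma\Bigl(\sum_{j\le0}e^{\delta j}\Bigr)^{1/2}
+\gamma\sum_{j>0}e^{-\delta j/2}.$$
Fix $\gamma$, independently of $n$, so that this is at most $2^{-r_0-1}$.

Next we truncate the exponential vector
$$e^{3\delta y}=e^{-3\delta a}(\cosh3\delta)^n
\prod_{i=1}^n(1+x_i\tanh3\delta).$$
The constant in front of the product is at most $1$. Let $k=\delta^{3/2}n$ and
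let $F$ be the part of $e^{3\delta y}$ of degree at most $k$. Then
$$\|e^{3\delta y}-F\|_2^2\le2^{-k}(1+18\delta^2)^n,\qquad
\sum_S|\widehat F(S)|\le\delta^{-k/2}(1+3\delta^{3/2})^n\le e^{\kappa_0/2}.$$
As a function of $x$, $P(\delta y)$ has size $O_\delta(\log n)$. Therefore
$g_1=FP(\delta y)$ has size at most $\kappa_0$. Moreover, by \eqref{eq:mode},
$$\|e^{3\delta y}P(\delta y)-g_1\|_*^2\le
n^{O_\delta(1)}\,2^{-k}e^{35\delta^2n},$$
which tends to $0$ as $n\to\infty$. This proves the claim. Since
$\sum_S|\widehat\chi(S)|\le2^{n/2}$, the function $g_2$ has size at most
$n\le r_0\kappa_0$.

{\em Step 3: definition of $B$.}
Let $M=\lceil1/q\rceil$. For complex $z$ and $x^1,\dots,x^M\in\Omega_n$ put
$$G_z=z(g_1-\E g_1)+z^{r_0}(g_2-\E g_2),\qquad
\sum_{r\ge0}z^rB_r=1-2\prod_{j=1}^M\bigl(1-q-G_z(x^j)\bigr).$$
At $z=1$ this gives the $\{-1,1\}$-valued function
$B=1-2\prod_j(1-\chi(x^j))$.

Let $|z|=2$. Then $\|G_z\|_*\le10$, so $G_z=G'+G''$ with $\|G'\|_2^2\le100q$
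and $\|G''\|_1\le10q$. For $\rho\ge\frac12$ we have
$|\rho-G'|\le\rho-\Re G'+|G'|^2$, and hence
$$|1-q-G_z|\le1-q-\Re G_z+|G'|^2+2|G''|.$$
As $\E G_z=0$, it follows that $\|1-q-G_z\|_1\le1+120q$. Independence, the
bound $Mq\le2$ and Cauchy's estimate now give $\|B_r\|_1\le C_02^{-r}$ with
$C_0=1+2e^{240}$.

The function $B_0$ is a constant in $[-1,1]$. For $r\ge1$ the degree of $B_r$
is at most $\kappa_0r$, and $\sum_S|\widehat{B_r}(S)|$ is at most the
coefficient of $z^r$ in
$$2\bigl(1+e^{\kappa_0}z+(e^{\kappa_0}z)^{r_0}\bigr)^M.$$
Taking $z=e^{-\kappa_0}/M$ bounds this coefficient by
$2e^2(Me^{\kappa_0})^r$, which is at most $e^{2\kappa_0r}$ by \eqref{eq:mode}.
Thus (1) holds with $\kappa=2\kappa_0$.

Finally, $\E_t\chi=q(1+t)^{(n+a)/2}(1-t)^{(n-a)/2}$, and so
$$\frac{d}{dt}\E_tB\,\Big|_{t=0}=2Mqa(1-q)^{M-1}\ge2a(1-q)^{1/q}
\ge\frac a2\ge\tfrac12\delta^{-1/3}\kappa.$$
This gives (2) if $\delta$ is small enough.
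\end{proof}

\subsection{Substitution}
Replacing every variable of a polynomial by an independent copy of $B$ is the
discrete second quantization of the map $x\mapsto B$: on monomials of degree
$j$ it acts as a $j$-fold tensor power. Because $L^1$-norms multiply on tensor
products, the result can be truncated with an exponentially small error. A
related error reduction for products is used by Sherstov \cite{Sh}.

\begin{proposition}\label{prop:subst}
There are absolute constants $R>\lambda\ge2$ and $t_0\in(0,1)$, and a
polynomial $\beta:[-1,1]\to[-1,1]$ with $\beta(0)=0$ and $\beta'(0)=R$, such
that the following holds. For every random polynomial $s$ of size at most $D$
there is a random polynomial $s'$ of size at most $\lambda D$ with
$\|s'\|_{1,0}\ge\|s\|_{1,0}-e^{-D}$ and
$$\Delta_t(s',A)\le\Delta_{\beta(t)}(s,A)+e^{-D}\qquad(|t|\le t_0,\ A\ge0).$$
\end{proposition}

\begin{proof}
Choose $C_1\ge2$ with $8C_02^{-C_1/2}\le e^{-2}$ and apply Lemma \ref{lem:amp}
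with $L=3C_1$. Put $\lambda=3C_1\kappa$ and
$\beta(t)=\frac12(\E_tB-\E_{-t}B)$. Then $R=\beta'(0)>\lambda$. By continuity
there is a $t_0$ such that $\|B_r\|_{1,t}\le2C_02^{-r}$ for all $r$ and
$|t|\le t_0$.

Let $\Gamma s$ be obtained from $s$ by replacing its $i$-th variable by
$\sigma_iB(\sigma_ix^i)$. Here the $x^i$ are disjoint blocks of variables and
the $\sigma_i$ are new independent uniform signs. Under the bias $t$ the
substituted values are independent signs of mean $\beta(t)$. Hence
$$\|\Gamma s\|_{1,0}=\|s\|_{1,0},\qquad
\Delta_t(\Gamma s,A)\le\Delta_{\beta(t)}(s,A).$$
A monomial $x^S$ of $s$ turns into
$$\sum_{(r_i)_{i\in S}}\ \prod_{i\in S}\sigma_iB_{r_i}(\sigma_ix^i).$$
We define $s'$ by keeping only the terms with $\sum_ir_i\le C_1D$. Since
$|S|\le D$, there are at most $2^{(1+C_1)D}$ such terms for each $S$, and each
has size at most $C_1\kappa D$. So $s'$ has size at most $\lambda D$. For
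$|t|\le t_0$ the discarded terms satisfy
$$\|\Gamma s-s'\|_{1,t}\le
e^D\,2^{-C_1D/2}\Bigl(2C_0\sum_{r\ge0}2^{-r/2}\Bigr)^D\le e^{-D}.$$
\end{proof}

\subsection{Gates}
Let $D\ge3$ be an integer and let $\tau>0$. A random polynomial $s$ of size at
most $D$ is called a \emph{$(D,\tau,A,\e)$-gate} if $\|s\|_{1,0}\ge1$ and, for
$t\in[-1,1]$,
$$\Delta_t(s,A)\le\e\quad\hbox{if }|t|\le\tau,\qquad\quad
\|s\|_{1,t}\le\e\quad\hbox{if }|t|>\tau.$$
We want $D\tau$ to be small. Substitution narrows a gate, but it gives no
control for larger biases. We restore that control with Proposition
\ref{prop:mult}.

\begin{lemma}\label{lem:step}
There is an absolute integer $\Lambda\ge2$ such that, if a
$(D,\tau,A,\e)$-gate exists, then so does a
$(\Lambda D,\widetilde\tau,8A,8\e+24e^{-D})$-gate with
$\Lambda\widetilde\tau\le2^{-17}\tau$.
\end{lemma}

\begin{proof}
{\em Step 1: choice of constants.}
Let $\beta^j$ denote the $j$-th iterate of $\beta$. Since
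$\beta(t)=Rt(1+O(t))$ and $\sum_{i<j}R^i\le R^j$, induction on $j$ gives a
$t_1\in(0,t_0/2]$ such that
\begin{equation}\label{eq:iter}
\tfrac12R^j|t|\le|\beta^j(t)|\le2R^j|t|
\qquad\hbox{whenever } j\ge0 \hbox{ and } R^j|t|\le t_1.
\end{equation}
Let $\eta=\log\lambda/\log R\in(0,1)$. Following Ingham \cite{In}, put
$$\varphi(y)=\prod_{j\ge1}
\Bigl(\frac{\sin(a_jy)}{a_jy}\Bigr)^{\lceil4\lambda\rceil},
\qquad a_j=e\,j^{-1/\eta}.$$
As $\sum_ja_j<\infty$, this is the Fourier transform of a symmetric
probability measure on a bounded interval $[-b_0,b_0]$. Considering the
factors with $j\le|y|^\eta$ shows that
\begin{equation}\label{eq:phi}
|\varphi(y)|\le\exp(-2\lambda|y|^\eta)\qquad(|y|\ge1).
\end{equation}
Let $\theta=2^{-22}$ and $b=b_0/(\theta t_1)$. Because $\lambda<R$, we can fix
an integer $h\ge1$ with
\begin{equation}\label{eq:h}
c_b\,\theta R^h\ge\lambda^h+1+\log(1/c_b).
\end{equation}
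In particular $\theta R^h\ge\lambda^h$. Put
$\Lambda=6\lceil\theta R^h\rceil$. None of these choices depends on the gate.

{\em Step 2: substitution.}
Let $s_0$ be a $(D,\tau,A,\e)$-gate and define $s_{i+1}=s_i'$ by Proposition
\ref{prop:subst}. Then $s_i$ has size at most $\lambda^iD$. We have
$\sum_{i\ge0}e^{-\lambda^iD}\le2e^{-D}$. Hence $\|s_h\|_{1,0}\ge1-2e^{-D}$ and,
by \eqref{eq:iter},
\begin{equation}\label{eq:chain}
\Delta_t(s_h,A')\le\Delta_{\beta^{h-i}(t)}(s_i,A')+2e^{-D}
\end{equation}
whenever $A'\ge0$, $0\le i\le h$ and $R^{h-i}|t|\le t_1$.

Write $y=R^ht/t_1$. Suppose that $|y|>1$ and let $i$ be the least integer with
$R^i\ge|y|$, so that $\lambda^i\le\lambda|y|^\eta$. If $i\le h$ we apply
\eqref{eq:chain} with $A'=0$ and use $|s_i|\le e^{\lambda^iD}$. If $i>h$ we
use $|s_h|\le e^{\lambda^hD}$. In both cases
\begin{equation}\label{eq:growth}
\|s_h\|_{1,t}\le2\exp(\lambda D|y|^\eta)\qquad(|y|>1).
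\end{equation}

{\em Step 3: damping.}
Let $w=\lceil\theta R^h\rceil D$. The function $t\mapsto\varphi(R^ht/t_1)^D$
is the Fourier transform of a symmetric probability measure on $[-bw,bw]$. Let
$u$ be given by Proposition \ref{prop:mult} for this measure, with variables
and randomness separate from those of $s_h$. By \eqref{eq:h},
$$c_b^{-1}e^{-c_bw}\le e^{-(\lambda^h+1)D}.$$
We show that $\widetilde s=8us_h$ is the required gate, with
$\widetilde\tau=2R^{-h}\tau$.

Its size is at most $\log8+4w+\lambda^hD\le6w=\Lambda D$, and
$\Lambda\widetilde\tau\le24\theta\tau\le2^{-17}\tau$. Since $D\ge3$,
$$\|\widetilde s\|_{1,0}\ge8\bigl(\tfrac14-e^{-D}\bigr)(1-2e^{-D})\ge1.$$
From \eqref{eq:product}, $|\varphi|\le1$ and $|s_h|\le e^{\lambda^hD}$ we get
\begin{equation}\label{eq:damp}
\Delta_t(us_h,A')\le e^{-D}+|\varphi(y)|^D\Delta_t(s_h,A')\qquad(A'\ge0).
\end{equation}
If $|y|>1$, take $A'=0$. By \eqref{eq:phi} and \eqref{eq:growth} the right
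hand side of \eqref{eq:damp} is at most $3e^{-D}$. If $|y|\le1$, take $A'=A$
when $|\beta^h(t)|\le\tau$ and $A'=0$ otherwise. By \eqref{eq:chain} with
$i=0$ the right hand side is then at most $\e+3e^{-D}$. By \eqref{eq:iter},
the choice $A'=A$ is made only when $|t|\le\widetilde\tau$. Multiplying by $8$
completes the proof.
\end{proof}

\begin{theorem}\label{thm:gates}
For every $j\ge1$ there is a $(D_j,\tau_j,8^j,4\cdot2^{-j})$-gate with
$$D_j=3j\Lambda^j,\qquad D_j\tau_j\le2\cdot2^{-16j}.$$
\end{theorem}

\begin{proof}
The constant $1$ is a $(3j,1,1,0)$-gate. Apply Lemma \ref{lem:step} to it $j$
times. This gives $D_j\tau_j\le3j\,2^{-17j}\le2\cdot2^{-16j}$, and the last
parameter is at most $24e^{-3j}(8^j-1)/7\le4\cdot2^{-j}$.
\end{proof}

\section{The $L^1$-influence of bounded polynomials}\label{sec6}

We first explain how a gate acts on a fixed point of a cube. Let
$\mu(x)=\sum_ic_ix_i$ be a linear form with $\sum_i|c_i|\le1$. Consider the
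random function of $x$ which equals $\operatorname{sgn}(c_i)x_i$ with
probability $|c_i|$, and which equals each of the constants $\pm1$ with
probability $\frac12(1-\sum_i|c_i|)$. For fixed $x$ its value is a sign of
mean $\mu(x)$. Given a random polynomial $s$, let $s[\mu]$ be obtained by
substituting independent copies of this function for the variables of $s$.
This does not raise the degree. For \emph{every} $x$, the random variable
$s[\mu](x)$ is $s$ evaluated at independent signs with bias $\mu(x)$.

\begin{proposition}\label{prop:sum}
If there is a $(D,\tau,A,\e)$-gate with $D\tau\le\frac12$, then
$$I_1(2D+1)\ge\frac{cD}{\e+A(D\tau)^{1/4}}.$$
\end{proposition}

\begin{proof}
Let $s$ be the gate. Let $w\in\{D,D+1\}$ be odd and put
$K=\lfloor1/(w\tau)\rfloor$. Then $K\ge1$ and $K\ge1/(4D\tau)$. The function
$T(t)=\sin(w\arcsin t)$ is an odd polynomial of degree $w$, with $T'(0)=w$ and
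$$|T(t)|\le\min\{1,w|t|\}\qquad(-1\le t\le1).$$
Let $n$ be a large integer, to be fixed in Step 3.

{\em Step 1: construction.}
We define levels $l=1,\dots,K$ one after another. Level $l$ consists of a
finite probability space $J_l$ with weights $(\pi_a)_{a\in J_l}$ and, for each
$a\in J_l$, a block of $n$ new variables with arithmetic mean $m_a$ and a
polynomial $Q_a$ in the variables of the earlier levels.

Suppose the levels before $l$ have been defined. Let $\mu_1,\dots,\mu_K$ be
independent random linear forms with the following law. For each
$a\in J_1\cup\dots\cup J_{l-1}$, the forms $m_a$ and $-m_a$ have probability
$\pi_a/(4K)$ each. The remaining probability, which is at least $\frac12$,
goes to the zero form. Put
$$\mu=\frac1K(\mu_1+\dots+\mu_K),\qquad Q=s[\mu].$$
Let $J_l$ be the finite probability space of all the random choices that enter
$Q$, including that of $\mu$, and let $Q_a$ be the value of $Q$ at $a\in J_l$.

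Now define the deterministic function
$$f=\sum_{l=1}^Kf_l,\qquad f_l=\sum_{a\in J_l}\pi_a\,Q_a\,T(m_a).$$
Its degree is at most $D+w\le2D+1$.

{\em Step 2: the supremum norm.}
Fix a point $x$ and put
$$v_l=\sum_{a\in J_l}\pi_a\min\{1,w^2m_a(x)^2\}\in[0,1],\qquad
V_l=v_1+\dots+v_l,\qquad V_0=0.$$
In this step probabilities and expectations refer to $J_l$. Conditioning on
$\mu$ and using the definition of a gate at $t=\mu(x)$, we can write
$Q(x)=Q'+Q''$ with
$$\E|Q'|^2\le A^2\,\P(|\mu(x)|\le\tau),\qquad\E|Q''|\le\e.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:level}
|f_l(x)|\le\e+A\,\P(|\mu(x)|\le\tau)^{1/2}\,v_l^{1/2}.
\end{equation}
The variables $Y_k=w\mu_k(x)$ satisfy $\E\min\{1,Y_k^2\}=V_{l-1}/(2K)$, and
$|\mu(x)|\le\tau$ implies $|Y_1+\dots+Y_K|\le Kw\tau\le1$. Lemma
\ref{lem:conc}, together with the trivial bound $1$, gives
$$\P(|\mu(x)|\le\tau)\le C(1+V_{l-1})^{-1/2}.$$
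Since $V_l\le1+V_{l-1}$, we have
$$\sum_{l=1}^K\frac{v_l}{(1+V_{l-1})^{1/2}}
\le2\sum_{l=1}^K\bigl(V_l^{1/2}-V_{l-1}^{1/2}\bigr)\le2K^{1/2}.$$
We sum \eqref{eq:level} over $l$ and apply the Cauchy--Schwarz inequality once
more. As $x$ was arbitrary, this yields
\begin{equation}\label{eq:sup}
\|f\|_\infty\le K\e+CAK^{3/4}.
\end{equation}

{\em Step 3: the influence.}
Let $x_i$ belong to the block of $a\in J_l$. Averaging over the variables of
the levels after $l$ is a contraction on $L^1$ which commutes with
$\partial_i$. It annihilates $f_{l'}$ for $l'>l$, because $T$ is odd. Among the
remaining terms only $\pi_aQ_aT(m_a)$ depends on $x_i$. Therefore
\begin{equation}\label{eq:single}
\|\partial_if\|_1\ge\pi_a\|Q_a\|_1\,\|\partial_iT(m_a)\|_1.
\end{equation}
Summing over the $n$ variables of the block,
$$\sum_i\|\partial_iT(m_a)\|_1\ge\sum_i\E\bigl[x_iT(m_a)\bigr]
=n\,\E\bigl[m_aT(m_a)\bigr],$$
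which tends to $T'(0)=w$ as $n\to\infty$. Furthermore,
$\sum_{a\in J_l}\pi_a\|Q_a\|_1$ is the average of $\|s\|_{1,\mu(x)}$ over $\mu$
and uniformly distributed $x$. Every value of $\mu$ satisfies
$\|\mu\|_2\le n^{-1/2}$, and $t\mapsto\|s\|_{1,t}$ is continuous. So this
average tends to $\|s\|_{1,0}\ge1$, uniformly in $l$. For large $n$, summing
\eqref{eq:single} over all variables thus gives
$$\Inf_1(f)\ge\tfrac12Kw.$$
The proposition follows on dividing $f$ by the bound in \eqref{eq:sup}.
\end{proof}

We can now prove \eqref{eq:main2}.

\begin{theorem}\label{thm:main}
There is an $\alpha>0$ such that for every sufficiently large $d$ there exist
$n$ and $f:\Omega_n\to[-1,1]$ of degree at most $d$ with
$$\sum_{i=1}^n\E|\partial_if|\ge d^{1+\alpha}.$$
\end{theorem}

\begin{proof}
For the gates of Theorem \ref{thm:gates} the denominator in Proposition
\ref{prop:sum} is at most $6\cdot2^{-j}$. Hence $I_1(2D_j+1)\ge c\,2^jD_j$.
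Since $D_j\le(3\Lambda)^j$, we have $2^j\ge D_j^{2\alpha}$ with
$2\alpha=\log2/\log(3\Lambda)$. Given a large $d$, let $j$ be the largest
index with $2D_j+1\le d$. Then $d\le2D_{j+1}\le4\Lambda D_j$, and so
$$I_1(d)\ge c\,(d/4\Lambda)^{1+2\alpha}.$$
For large $d$ this exceeds $d^{1+\alpha}$.
\end{proof}

In particular, the bound $O(d\log d)$ of \cite{FHKL} for homogeneous
polynomials does not extend to general ones. Theorems \ref{thm:upper} and
\ref{thm:main} together give:

\begin{corollary}
Let $1\le p<\infty$. Then $I_p(d)=O(d)$ if and only if $p>1$.
\end{corollary}

\end{document}
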